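\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Lipschitz bounds in the plane via level curves]{Lipschitz bounds for functionals with $(p,q)$-growth\\ in the plane via level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"affner's Lipschitz estimate for local minimizers of scalar integral functionals with $(p,q)$-growth in the plane, which holds for $q<3p$. The proof uses that one component of the stress is strictly monotone along the level curves of a partial derivative of the solution. It needs no Caccioppoli inequality and no iteration. The same idea shows that local minimizers are in fact locally Lipschitz for all $1<p\le q<\infty$.
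\end{abstract}

\maketitle

\section{Introduction}

This note is about interior gradient bounds for local minimizers of
\begin{equation}\label{eq:int}
\mathcal F(w;\Omega):=\int_\Omega F(\nabla w)\,dx,\qquad \Omega\subset\R^2,
\end{equation}
with scalar $w$. We work under the $(p,q)$-growth conditions of \cite{Sch24}.

\begin{assumption}\label{ass}
Fix $0<\nu\le\Lambda<\infty$, $1<p\le q<\infty$, $\mu\in[0,1]$, and write $H(z):=\mu^2+|z|^2$. The integrand $F:\R^2\to[0,\infty)$ is convex, belongs to $C^2(\R^2\setminus\{0\})$, and for $z\ne0$
\begin{equation}\label{ass:F}
\begin{cases}
\nu H(z)^{\frac p2}\le F(z)\le\Lambda\bigl(H(z)^{\frac p2}+H(z)^{\frac q2}\bigr),\\
\nu H(z)^{\frac{p-2}2}\,\Id\le\partial^2F(z)\le\Lambda\bigl(H(z)^{\frac{p-2}2}+H(z)^{\frac{q-2}2}\bigr)\,\Id.
\end{cases}
\end{equation}
\end{assumption}

Minimality is understood in the usual sense.

\begin{definition}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $F(\nabla u)\in L^1_{\rm loc}(\Omega)$ is a local minimizer of $\mathcal F$ if $\mathcal F(u;\Omega')\le\mathcal F(u+\varphi;\Omega')$ whenever $\Omega'\Subset\Omega$ is open and $\varphi\in W^{1,1}_0(\Omega')$.
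\end{definition}

Our main purpose is to give a simple proof of the following result.

\begin{theorem}[{Sch\"affner \cite[Theorem 1]{Sch24}}]\label{T:1}
Let $\Omega\subset\R^2$ be a bounded domain, let Assumption~\ref{ass} hold with $q<3p$, and let $u$ be a local minimizer of $\mathcal F$. Then $\nabla u\in L^\infty_{\rm loc}(\Omega)$, and there is $c=c(\Lambda,\nu,p,q)$ such that for every ball $B\Subset\Omega$
\begin{equation}\label{est:T1}
\|\nabla u\|_{L^\infty(\frac12B)}\le c\biggl(\fint_BF(\nabla u)\,dx\biggr)^{\frac1p}+c\biggl(\fint_BF(\nabla u)\,dx\biggr)^{\frac2{3p-q}}.
\end{equation}
\end{theorem}

Lipschitz bounds under $(p,q)$-growth go back to Marcellini \cite{Mar91,Mar96}, whose condition in dimension $n$ is $q/p<1+2/n$. Bella and Sch\"affner \cite{BS20,BS24} weakened it to $q/p<1+2/(n-1)$ for $n\ge3$, and Theorem~\ref{T:1} is the corresponding statement for $n=2$. Whether $q<3p$ is necessary was left open in \cite{Sch24}. A short addition to our proof shows that it is not. To our knowledge this is new.

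\begin{theorem}\label{T:2}
Let $\Omega\subset\R^2$ be a bounded domain, let Assumption~\ref{ass} hold with any $1<p\le q<\infty$, and let $u$ be a local minimizer of $\mathcal F$. Then there is $c=c(\Lambda,\nu,p,q)$ such that for every ball $B\Subset\Omega$
\begin{equation}\label{est:T2}
\|\nabla u\|_{L^\infty(\frac12B)}\le c\biggl(1+\fint_BF(\nabla u)\,dx\biggr)^{\frac{q^2}{p(pq+p-q)}}.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{T:1} in \cite{Sch24} combines the maximum principle for $\partial_iu$, an interpolation inequality on well-chosen circles, a Caccioppoli inequality from \cite{BM20,DM23} and an iteration lemma. Our proof uses none of these. Its core is the following lower bound, which comes from following level curves of $\partial_1u$ and applying the Cauchy--Schwarz inequality once.

\begin{proposition}\label{P:1}
Let $F\in C^\infty(\R^2)$, and let $u\in C^\infty(B_{2r}(x_0))$ solve
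\begin{equation}\label{eq:EL}
\divv\bigl(\partial F(\nabla u)\bigr)=0.
\end{equation}
Suppose that $M:=\partial_1u(x_0)>0$ and that, for some $\lambda>0$,
\begin{equation}\label{def:Sigma}
\partial^2F(\nabla u)\ge\lambda\,\Id\qquad\text{in }\ \Sigma:=\{x\in B_{2r}(x_0):\partial_1u(x)>M/2\}.
\end{equation}
Then, for all $T>0$ and $s>1$,
\begin{equation}\label{est:P1}
\int_\Sigma\biggl(1+\frac{|\partial_2F(\nabla u)|}T\biggr)^s\,dx\ge r^2\min\biggl\{1,\frac{(s-1)\lambda M}{4T}\biggr\}.
\end{equation}
\end{proposition}

Here is how the threshold $3p$ arises in the case $p=2$. Suppose that $M$ is large, $r\sim1$, and $|\nabla u|\lesssim M$ in $B_{2r}(x_0)$. Since $F$ is non-negative, the upper bound on $\partial^2F$ gives $|\partial_2F|^2\lesssim M^{q-2}F$ at the values that $\nabla u$ takes in $\Sigma$. With $T=M^{q/2}$ and $s=2$, the integrand in \eqref{est:P1} is therefore at most a multiple of $M^{-2}F(\nabla u)$, and we get
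\[
\int_\Sigma F(\nabla u)\,dx\gtrsim M^{3-\frac q2}.
\]
This controls $M$ precisely when $q<6$. The restriction $|\nabla u|\lesssim M$ is arranged by a suitable choice of $x_0$ and $r$.

\smallskip

We close with some remarks on related work and on the origin of the tools. The argument for Proposition~\ref{P:1} is a version of the classical length--area method \cite[Chapter~4]{Ahl}. It rests on the familiar fact that, in the plane, a solution of a divergence form equation has a conjugate function that is monotone along its level curves. The geometry of the gradient map has long been used for equations in two variables, see \cite{Fin54,Sim77} and \cite[Chapter~12]{GT}, and conjugate equations are central in the work of Lacombe and Lamy \cite{LL24} on the $C^1$-regularity of Lipschitz solutions. Choosing a point by maximizing a weighted gradient (Lemma~\ref{L:point}) is a standard device. The bound on $\partial_2F$ used above is a local form of Glaeser's inequality \cite{Gla63}. Our approximation is a shortened form of the usual one, see \cite[Section~5]{Sch24}. Because the regularized problems are solved under the bounded slope condition, no penalty term and no double limit are needed.

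As for Theorem~\ref{T:2}, De Filippis, Koch and Kristensen \cite{DKK} obtained planar Lipschitz bounds for all $2\le p<q$ under an additional hypothesis linking $\partial^2F$ to $\partial F$. The $L^{q/(q-1)}$-integrability of the stress, which we use and reprove in Section~\ref{sec:T2}, goes back to Carozza, Kristensen and Passarelli di Napoli \cite{CKP14}. For integrands of linear growth the situation is different: De Filippis \cite{DeF26} has recently constructed autonomous examples, also in the plane, whose minimizers are not locally Lipschitz.

\section{Preliminaries}

We write $B_r:=B_r(0)$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ denotes a constant depending only on $\Lambda,\nu,p,q$.

The first lemma finds a ball on which a function is bounded by a fixed multiple of its value at the center.

\begin{lemma}\label{L:point}
Let $f\in C(B_1)$ be non-negative and let $\alpha>0$. There is a ball $B_{2r}(x_0)\subset B_{3/4}$ such that, with $M:=f(x_0)$,
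\begin{equation}\label{est:point}
\sup_{B_{2r}(x_0)}f\le2^\alpha M\qquad\text{and}\qquad\sup_{B_{1/2}}f\le(16r)^\alpha M.
\end{equation}
\end{lemma}

\begin{proof}
Put $d(x):=\frac34-|x|$. Choose $x_0\in B_{3/4}$ maximizing $d^\alpha f$ over $\overline B_{3/4}$, and let $4r:=d(x_0)$. Then $d^\alpha f\le(4r)^\alpha M$ in $B_{3/4}$. It remains to note that $d\ge2r$ in $B_{2r}(x_0)$ and $d\ge\frac14$ in $B_{1/2}$.
\end{proof}

Apart from textbook analysis, Theorem~\ref{T:1} needs only the following classical existence result. We use it qualitatively, without any estimate.

\begin{lemma}\label{L:exist}
Let $F\in C^\infty(\R^2)$ have an everywhere positive definite Hessian, and let $g\in C^\infty(\overline B_1)$. Then \eqref{eq:EL} has a solution $u\in C^2(\overline B_1)\cap C^\infty(B_1)$ with $u=g$ on $\partial B_1$.
\end{lemma}

This is the existence theorem under the bounded slope condition \cite[Theorem~11.5]{GT}, see also \cite{HS66}, followed by interior Schauder regularity. The bounded slope condition holds because, for $x,y\in\partial B_1$,
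\[
|g(x)-g(y)-\nabla g(y)\cdot(x-y)|\le C_g|x-y|^2=2C_g\,y\cdot(y-x),
\]
and the right-hand side is affine in $x$.

\section{Proof of Proposition~\ref{P:1}}

\begin{proof}[Proof of Proposition~\ref{P:1}]
Set $w:=\partial_1u$, $\sigma=(\sigma_1,\sigma_2):=\partial F(\nabla u)$ and $G(y):=(1+|y|/T)^s$. If $B_r(x_0)\subset\Sigma$, then \eqref{est:P1} follows from $G\ge1$. Otherwise $w$ takes every value $t\in(M/2,M)$ in $B_r(x_0)$. By Sard's theorem, almost every such $t$ is a regular value of $w$. Fix one of these.

\step 1 Monotonicity along a level curve. Starting from a point $\gamma(0)\in B_r(x_0)$ with $w(\gamma(0))=t$, solve
\[
\gamma'=\frac{(\partial_2w,-\partial_1w)}{|\nabla w|}(\gamma).
\]
The curve $\gamma$ has unit speed and stays in $\{w=t\}\subset\Sigma$, where $\nabla w\ne0$. Up to time $r$ it cannot leave the closed ball of radius $|\gamma(0)-x_0|+r<2r$ about $x_0$, so it is defined on all of $[0,r]$.

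Let $y:=\sigma_2\circ\gamma$. Equation \eqref{eq:EL} says that $-\partial_2\sigma_2=\partial_1\sigma_1$, and the chain rule gives $\partial_1\sigma=\partial^2F(\nabla u)\nabla w$. Hence, along $\gamma$,
\begin{equation}\label{eq:mono}
y'=\frac{\partial_1\sigma_2\,\partial_2w-\partial_2\sigma_2\,\partial_1w}{|\nabla w|}
=\frac{\partial_1\sigma\cdot\nabla w}{|\nabla w|}
=\frac{\partial^2F(\nabla u)\nabla w\cdot\nabla w}{|\nabla w|}\ge\lambda|\nabla w|>0.
\end{equation}
In particular $\gamma$ is injective.

\step 2 Length and area. By \eqref{eq:mono},
\[
\int_0^r\frac{|\nabla w(\gamma)|}{G(y)}\,d\ell\le\frac1\lambda\int_0^r\frac{y'}{G(y)}\,d\ell\le\frac1\lambda\int_\R\frac{d\tau}{G(\tau)}=\frac{2T}{(s-1)\lambda}.
\]
The injectivity of $\gamma$ and the Cauchy--Schwarz inequality now give
\[
\int_{\{w=t\}}\frac{G(\sigma_2)}{|\nabla w|}\,d\mathcal H^1\ge\int_0^r\frac{G(y)}{|\nabla w(\gamma)|}\,d\ell\ge r^2\,\frac{(s-1)\lambda}{2T}.
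\]
We integrate over $t\in(M/2,M)$. By the coarea formula, the integral of the left-hand side is at most $\int_\Sigma G(\sigma_2)\,dx$, and \eqref{est:P1} follows.
\end{proof}

\section{A priori estimate for smooth solutions}

Mollifying an integrand that satisfies Assumption~\ref{ass} will produce one of the following kind.

\begin{assumption}\label{ass:smooth}
Fix $0<\nu\le\Lambda<\infty$, $1<p\le q<\infty$ and $m\in(0,3]$. The integrand $F:\R^2\to[0,\infty)$ is smooth, its Hessian is everywhere positive definite, and for $|z|\ge m$
\begin{equation}\label{ass:Fsmooth}
\begin{cases}
\nu|z|^p\le F(z)\le\Lambda(|z|^p+|z|^q),\\
\nu|z|^{p-2}\,\Id\le\partial^2F(z)\le\Lambda(|z|^{p-2}+|z|^{q-2})\,\Id.
\end{cases}
\end{equation}
\end{assumption}

\begin{lemma}\label{L:apriori}
Let Assumption~\ref{ass:smooth} hold with $q<3p$. If $u\in C^\infty(B_1)$ solves \eqref{eq:EL} and $E:=\int_{B_1}F(\nabla u)\,dx$, then
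\begin{equation}\label{est:apriori}
\|\nabla u\|_{L^\infty(B_{1/2})}\lesssim m+E^{\frac1p}+E^{\frac2{3p-q}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:=\frac{3p-q}2\in(0,p]$, and let $N$ denote the left-hand side of \eqref{est:apriori}. Take $x_0,r,M$ from Lemma~\ref{L:point} with $f=|\nabla u|$ and $\alpha=2/\beta$. If $M\le2m$, then $N\lesssim m$ and we are done, so let $M>2m$. Assumption~\ref{ass:smooth} is invariant under rotations, so we may suppose that $\nabla u(x_0)=Me_1$. Define $\Sigma$ as in \eqref{def:Sigma}, and put $\kappa:=M^{p-2}+M^{q-2}$.

\step 1 A pointwise bound. Let $z=\nabla u(x)$ with $x\in\Sigma$. Then $m<M/2<z_1\le|z|\le2^\alpha M$, so that
\begin{equation}\label{est:onSigma}
M^p\lesssim F(z)\lesssim\kappa M^2\qquad\text{and}\qquad\partial^2F(z)\gtrsim M^{p-2}\,\Id.
\end{equation}
In particular $h:=\sqrt{F(z)/\kappa}$ satisfies $0<h\lesssim M$. Every point $\zeta$ of the segment from $z-he_2$ to $z+he_2$ has $M/2\le|\zeta|\lesssim M$, and hence $\partial^2F(\zeta)\lesssim\kappa\,\Id$. Taylor's formula gives
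\[
0\le F(z\pm he_2)\le F(z)\pm h\,\partial_2F(z)+C\kappa h^2,
\]
and therefore $|\partial_2F(z)|^2\lesssim\kappa F(z)$. With $T:=\sqrt{\kappa M^p}=M^{p-1}(1+M^{q-p})^{1/2}$ we obtain
\begin{equation}\label{est:pointwise}
M^p\biggl(1+\frac{|\partial_2F(z)|}T\biggr)^2\le2M^p+\frac{2|\partial_2F(z)|^2}\kappa\lesssim F(z).
\end{equation}

\step 2 Conclusion. By \eqref{est:onSigma}, Proposition~\ref{P:1} applies with $\lambda\gtrsim M^{p-2}$. Taking $s=2$ and using \eqref{est:pointwise}, we find
\[
E\gtrsim r^2M^p\min\biggl\{1,\frac{M^{p-1}}T\biggr\}=\frac{r^2M^p}{(1+M^{q-p})^{1/2}}\gtrsim r^2\min\{M^p,M^\beta\}.
\]
On the other hand, $N\lesssim r^\alpha M$ by \eqref{est:point}, and $r^{\alpha p}\le r^{\alpha\beta}=r^2$ because $r<1$. Thus $\min\{N^p,N^\beta\}\lesssim E$, which proves \eqref{est:apriori}.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{sec:T1}

It remains to approximate a local minimizer by smooth solutions. The condition $q<3p$ is used only in the last step.

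\begin{proof}[Proof of Theorem~\ref{T:1}]
The change of variables $u\mapsto R^{-1}u(x_0+R\,\cdot)$ preserves local minimality and both sides of \eqref{est:T1}. We may therefore take $B=B_1\Subset\Omega$. Put $E:=\int_{B_1}F(\nabla u)\,dx$. By Assumption~\ref{ass}, $F$ is strictly convex, $u\in W^{1,p}_{\rm loc}(\Omega)$ and $\mu^p\lesssim E$. Let $\rho_\e\ge0$ be a standard radial mollifier supported in $\overline B_\e$.

\step 1 The integrands. For $\e\in(0,1]$, the function $F_\e:=F*\rho_\e$ is smooth, and $F_\e\ge F$ by Jensen's inequality. The distributional Hessian of the convex function $F$ is a positive semidefinite measure, which has a positive definite density away from the origin. Hence $\partial^2F_\e$ is everywhere positive definite. If $|z|\ge\mu+2\e$ and $|\zeta-z|\le\e$, then $\zeta\ne0$ and $\frac12|z|\le H(\zeta)^{1/2}\le2|z|$. Averaging \eqref{ass:F} over such $\zeta$ shows that $F_\e$ satisfies Assumption~\ref{ass:smooth} with $m=\mu+2\e$, and with $\nu,\Lambda$ changed by factors that depend only on $p$ and $q$.

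\step 2 The solutions. For large $k$ let $g_k:=u*\rho_{1/k}\in C^\infty(\overline B_1)$. Then $g_k\to u$ in $W^{1,p}(B_1)$. By Jensen's inequality, $F(\nabla g_k)\le F(\nabla u)*\rho_{1/k}$, and the right-hand side tends to $F(\nabla u)$ in $L^1(B_1)$. Since $\nabla g_k$ is bounded on $B_1$ and $F_\e\to F$ locally uniformly, we can choose $\e_k\in(0,1/k)$ such that
\[
\int_{B_1}F_{\e_k}(\nabla g_k)\,dx\le\int_{B_1}F(\nabla g_k)\,dx+\frac1k\le E+o(1).
\]
Let $u_k$ be the solution provided by Lemma~\ref{L:exist} for the integrand $F_{\e_k}$ and the boundary values $g_k$. By convexity and the equation, $u_k$ has no more $F_{\e_k}$-energy than $g_k$. Thus
\begin{equation}\label{est:energy}
\int_{B_1}F(\nabla u_k)\,dx\le\int_{B_1}F_{\e_k}(\nabla u_k)\,dx\le E+o(1).
\end{equation}
Consequently $u_k-g_k$ is bounded in $W^{1,p}_0(B_1)$, and a subsequence converges weakly to some $\varphi\in W^{1,p}_0(B_1)$. Lower semicontinuity and \eqref{est:energy} give $\mathcal F(u+\varphi;B_1)\le E$. If $\varphi\ne0$, strict convexity would yield $\mathcal F(u+\frac12\varphi;B_1)<E$, contradicting the minimality of $u$. Hence $u_k\rightharpoonup u$ in $W^{1,p}(B_1)$ along the subsequence, and so
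\begin{equation}\label{est:lsc}
\|\nabla u\|_{L^\infty(B_{1/2})}\le\liminf_{k\to\infty}\|\nabla u_k\|_{L^\infty(B_{1/2})}.
\end{equation}

\step 3 Conclusion. We apply Lemma~\ref{L:apriori} to $F_{\e_k}$ and $u_k$. By \eqref{est:energy} and \eqref{est:lsc},
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\lesssim\mu+E^{\frac1p}+E^{\frac2{3p-q}}.
\]
Since $\mu\lesssim E^{1/p}$, this is \eqref{est:T1}.
\end{proof}

\section{Proof of Theorem~\ref{T:2}}\label{sec:T2}

Nothing in this section is needed for Theorem~\ref{T:1}. We use Proposition~\ref{P:1} again, but we replace the pointwise bound \eqref{est:pointwise} by an integral bound for the stress. The upper bound on $\partial^2F$ plays no role here.

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $q':=\frac q{q-1}$ and $\theta:=p-1+\frac pq>0$. The exponent in \eqref{est:T2} equals $\frac q{p\theta}$. The rescaling and Steps~1 and~2 of Section~\ref{sec:T1} are valid for all $1<p\le q<\infty$. It therefore suffices to prove that
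\begin{equation}\label{est:apriori2}
\|\nabla u\|_{L^\infty(B_{1/2})}\lesssim K^{\frac q{p\theta}},\qquad K:=1+\int_{B_1}F(\nabla u)\,dx,
\end{equation}
whenever $F$ satisfies Assumption~\ref{ass:smooth} and $u\in C^\infty(B_1)$ solves \eqref{eq:EL} with $K<\infty$. We may assume that $u(0)=0$, and we write $\sigma:=\partial F(\nabla u)$.

\step 1 We show that
\begin{equation}\label{est:stress}
\int_{B_{3/4}}|\sigma|^{q'}\,dx\lesssim K^{\frac qp}.
\end{equation}
The maximum principle \cite[Theorem~3.1]{GT}, applied to $\operatorname{tr}(\partial^2F(\nabla u)\nabla^2u)=0$, gives
\[
\sup_{B_{7/8}}|u|\le\osc_{\partial B_R}u\le\int_{\partial B_R}|\nabla u|\,d\mathcal H^1\qquad\text{for }\tfrac78<R<1.
\]
Averaging over $R$ and using H\"older's inequality, we get $|u|\lesssim K^{1/p}$ in $B_{7/8}$.

Next, $F(\zeta)\lesssim1+|\zeta|^q$ for all $\zeta\in\R^2$; for $|\zeta|<3$ this follows by convexity from the bound on $\partial B_3$. Convexity and $F\ge0$ also give
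\[
\sigma\cdot\zeta-C(1+|\zeta|^q)\le\sigma\cdot\zeta-F(\zeta)\le\sigma\cdot\nabla u-F(\nabla u)\le\sigma\cdot\nabla u.
\]
Maximizing over $\zeta$ yields $|\sigma|^{q'}\le C_1+C_2\,\sigma\cdot\nabla u$, with positive constants $C_1,C_2$ depending only on $\Lambda,p,q$. Choose $\eta\in C_c^\infty(B_{7/8};[0,1])$ with $\eta=1$ in $B_{3/4}$ and $|\nabla\eta|\lesssim1$. Testing \eqref{eq:EL} with $\eta^qu$ and using Young's inequality, we obtain
\[
\int_{B_1}\eta^q|\sigma|^{q'}\,dx\le\pi C_1-qC_2\int_{B_1}\eta^{q-1}u\,\sigma\cdot\nabla\eta\,dx\le\frac12\int_{B_1}\eta^q|\sigma|^{q'}\,dx+CK^{\frac qp}.
\]
This proves \eqref{est:stress}.

\step 2 Conclusion. Take $x_0,r,M$ from Lemma~\ref{L:point} with $f=|\nabla u|$ and $\alpha=2/\theta$. If $M\le6$, then \eqref{est:apriori2} follows from \eqref{est:point}. Otherwise $M>2m$, and after a rotation $\nabla u(x_0)=Me_1$. As in \eqref{est:onSigma}, we have $F(\nabla u)\gtrsim M^p$ and $\partial^2F(\nabla u)\gtrsim M^{p-2}\,\Id$ in $\Sigma$. We apply Proposition~\ref{P:1} with $s=q'$ and $T=M^{p/q'}$. Since $M^{p-1}/T=M^{p/q-1}\le1$, it gives
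\[
r^2M^\theta\lesssim\int_\Sigma M^p\biggl(1+\frac{|\sigma_2|}T\biggr)^{q'}\,dx\lesssim\int_{B_{3/4}}\bigl(F(\nabla u)+|\sigma|^{q'}\bigr)\,dx\lesssim K^{\frac qp}.
\]
Finally, $\|\nabla u\|_{L^\infty(B_{1/2})}^\theta\lesssim r^2M^\theta$ by \eqref{est:point}, and \eqref{est:apriori2} follows.
\end{proof}

\end{document}
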